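\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tZ}{\widetilde{\mathbb Z}}
\newcommand{\tB}{\widetilde B}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\newcommand{\oW}{\overline W}
\newcommand{\con}{\mathrm{con}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

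\title[Sharp two-arm asymptotics for metric graph GFFs]{Sharp asymptotics of heterochromatic two-arm probabilities for metric graph Gaussian free fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the probability that two given points of the metric graph of $\Z^d$ lie in a positive and a negative cluster of the Gaussian free field, both reaching distance $N$. Cai and Ding determined its order for $d\ne6$. We prove that for every $d\ge3$ it is asymptotic to a constant times $N^{-[(\frac d2+1)\wedge4]}$, with an extra factor $\sqrt{\log N}$ when $d=6$. For $d=6$ we also determine its order uniformly in the two points. The proofs start from an exact identity: the Laplacian of the one-arm function is a two-arm probability. They also give the asymptotics of the one-arm probability, with an explicit constant in dimension six.
\end{abstract}

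\section{Introduction}

This paper concerns the coexistence of two large sign clusters of the Gaussian free field (GFF) on a metric graph. We first recall the model. Let $d\ge3$. The metric graph $\tZ^d$ is obtained by replacing each nearest-neighbor edge of $\Z^d$ with an interval of length $d$. The GFF $\{\phi_v\}_{v\in\tZ^d}$, introduced by Lupu \cite{Lupu}, is a continuous centered Gaussian field, whose covariance we denote by $G$. On $\Z^d$, $G$ is the Green's function of simple random walk. Given its values on $\Z^d$, the field consists of independent Brownian bridges on the intervals, with variance $2$ per unit time.

Write $|x|$ for the $\ell^\infty$-norm and $B(N):=\{x\in\Z^d:|x|\le N\}$. Let $\partial B(N)$ be the inner vertex boundary of $B(N)$, and let $\tB(N)$ be the union of the intervals with both endpoints in $B(N)$. A subscript, as in $B_x(N)$, indicates another center. We write $A\lr A'$ if some sign cluster meets both $A$ and $A'$, and $\mathsf E\Vert\mathsf E'$ if two such connections are realized by different clusters.

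The one-arm probability $\theta_d(N)$ is the probability that $\{\phi\ge0\}$ connects $0$ to $\partial B(N)$. Its order is now known in all dimensions:
\begin{equation}\label{onearm}
\theta_d(N)\asymp\vartheta(N):=N^{-[(\frac d2-1)\wedge2]}\,(\log N)^{\frac12\one_{d=6}},\qquad N\ge2 .
\end{equation}
For $d\ne6$ see \cite{DW,CDhigh,DPR,CDone}. The case $d=6$ was recently proved by Gao \cite[Theorem 1.1]{Gao}, and was independently announced by Rodriguez, Shi and Zhang \cite{RSZ}.

\subsection{Heterochromatic two-arm probabilities}
For distinct $v,v'\in\tB(N)$, let $\mathsf H^v_{v'}(N)$ be the event that $\{\phi\ge0\}$ connects $v$ to $\partial B(N)$ and $\{\phi\le0\}$ connects $v'$ to $\partial B(N)$. Let $\chi$ denote the distance between $v$ and $v'$ in $\tZ^d$. The main theorem of Cai and Ding \cite[Theorem 1.1]{CDtwo} states that for $d\ne6$, $N\ge C$ and $v,v'\in\tB(cN)$,
\begin{equation}\label{CD}
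\PP\big(\mathsf H^v_{v'}(N)\big)\asymp(\chi\wedge1)^{\frac32}(\chi\vee1)^{(3-\frac d2)\vee0}N^{-[(\frac d2+1)\wedge4]} .
\end{equation}
For $d=6$, \cite[Remark 1.5]{CDtwo} gives the exponent $4$ up to a sub-polynomial error, and Gao \cite[Section 1.1]{Gao} predicted the order $N^{-4}\sqrt{\log N}$. For $d\le5$, Cai and Ding suggested that asymptotics of multi-arm probabilities might be reached by adapting their work on the scaling limit \cite[Remark 1.5]{CDscale}.

Our main result removes the restriction $d\neq6$ and replaces the order by an asymptotic equivalent.

\begin{theorem}\label{thm1}
For every $d\ge3$ and all distinct $v,v'\in\tZ^d$, there exists $A_d(v,v')\in(0,\infty)$ such that as $N\to\infty$,
\[
\PP\big(\mathsf H^v_{v'}(N)\big)\sim A_d(v,v')\cdot
\begin{cases}
N^{-\frac d2-1},&3\le d\le5;\\
N^{-4}\sqrt{\log N},&d=6;\\
N^{-4},&d\ge7.
\end{cases}
\]
\end{theorem}

The next theorem is the missing case of the uniform estimate \eqref{CD}.

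\begin{theorem}\label{thm2}
For $d=6$, all $N\ge C$ and all distinct $v,v'\in\tB(N/2)$,
\[
\PP\big(\mathsf H^v_{v'}(N)\big)\asymp(\chi\wedge1)^{\frac32}\sqrt{\log(\chi+2)}\;N^{-4}\sqrt{\log N}.
\]
\end{theorem}

\subsection{Relation to the one-arm probability}
In every dimension, the two-arm probability in Theorem \ref{thm1} is of order $N^{-2}\theta_d(N)$. The reason is the following identity. Let
\[
u_N(x):=\E\big[|\phi_x|;\,x\lr\partial B(N)\big],\qquad \Delta f(x):=\tfrac1{2d}\sum\nolimits_{y\sim x}\big(f(y)-f(x)\big).
\]

\begin{theorem}\label{thm3}
For every $d\ge3$ and every vertex $x\in B(N)\setminus\partial B(N)$,
\[
\Delta u_N(x)=\frac1{2d}\sum_{y\sim x}\E\big[|\phi_y|;\ x\lr\partial B(N)\,\Vert\,y\lr\partial B(N)\big].
\]
\end{theorem}

As a byproduct of the proof of Theorem \ref{thm1}, we also sharpen \eqref{onearm}.

\begin{theorem}\label{thm4}
For every $d\ge3$, the ratio $\theta_d(N)/\vartheta(N)$ converges to a limit in $(0,\infty)$. For $d=6$,
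\[
\theta_6(N)\sim\frac{U(0)}{2\pi^2}\sqrt{\frac3{G(0,0)}}\cdot\frac{\sqrt{\log N}}{N^2},
\]
where $U$ is the unique positive solution of $\sum_i\partial_i^2U=U^2$ in $(-1,1)^6$ that tends to infinity at the boundary.
\end{theorem}

For $d\le5$, the analogous limit for the diameter of the cluster is \cite[Theorem 1.4]{CDscale}, and the authors note that their argument adapts to $\theta_d$. To our knowledge, Theorem \ref{thm4} is new for $d\ge6$.

\begin{remark}[inputs]
Besides \eqref{onearm} and \eqref{CD}, we use two recent results. For $d=6$ we use Gao's escape estimate \eqref{gao}. For $d\le5$ we use the existence of the scaling limit \cite{CDscale}, through \eqref{SL}. We obtain no rate of convergence and no closed formula for $A_d(v,v')$.
\end{remark}

\begin{remark}[earlier ideas]
We represent connections by adding Brownian paths to a loop soup. This is the isomorphism of \cite{BFS,Dynkin}, which is also used in \cite{Gao}; its refinement by Werner \cite{Werner} is a main tool of \cite{CDtwo}. Mean value inequalities for the one-arm function appear in \cite{CDone,Gao,RSZ}. Section \ref{sec6d} follows the pattern of Lawler's analysis of random walk intersections in four dimensions \cite{Lawler}. The equation for $U$ is the one that describes the range of super-Brownian motion \cite{LeGall}. In Section \ref{seclow}, the separation argument goes back to Kesten \cite{Kesten87} and is used for this model in \cite{CDtwo}; the ratio limit is modelled on \cite{Kesten86,GPS}, and the normalization by the two-point function on \cite{Camia}.
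\end{remark}

\textbf{Statements about constants.} The positive constants $C,c$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, may change from line to line. They depend only on $d$ and on parameters declared to be fixed.

\textbf{Organization of this paper.} Section \ref{secheur} gives a heuristic, and Section \ref{secprel} contains the preliminaries. Theorem \ref{thm3} is proved in Section \ref{seclap}. Section \ref{sec6d} computes the logarithmic correction in dimension six. The remaining theorems are proved in Section \ref{sechigh} for $d\ge6$ and in Section \ref{seclow} for $d\le5$.

\section{Heuristic for the two-arm asymptotics}\label{secheur}

This section is not used in the proofs. The function $u_N$ has size $\vartheta(N)$ and varies at scale $N$. Hence $\Delta u_N\approx N^{-2}\vartheta(N)$, which by Theorem \ref{thm3} is the two-arm probability.

A large cluster is a Brownian path together with the loop clusters that it meets. Let $g(r)$ be the probability that two such paths, started at neighbors, are not connected by loops up to scale $r$. When $d\ge6$, a connection at a given large scale is unlikely, so we expect $\Delta u_N\approx g(N)u_N^2$. A connection between the two paths is made by a third path, which joins them at two junctions. Each junction costs $2g$. For $d=6$ this suggests
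\[
-\frac{\mathrm d\log g(r)}{\mathrm d\log r}\approx4g(r)^2\,\frac{\mathrm d}{\mathrm d\log r}\sum_{|w|\le r}\sum_zG(0,w)G(w,z)G(z,0)\approx\frac{108}{\pi^3}\,g(r)^2 .
\]
Thus $g(r)^{-2}\approx216\pi^{-3}\log r$, and the two-arm probability is of order $g(N)^{-1}N^{-4}$. When $d\le5$ the two arms interact at every scale. We then compare the two-arm probability directly with $\Delta u_N(0)$, by showing that the arms forget their starting points.

\section{Preliminaries}\label{secprel}

Statements made for boxes centered at $0$ are also used, by translation, for other centers.

\subsection{Brownian motion on $\tZ^d$}
Let $X$ be Brownian motion on $\tZ^d$, with law $\mathbf P_x$ when started at $x$. Let $\tau_A$ be the hitting time of $A$, and $\tau_r:=\tau_{\partial B(r)}$. We identify a path $\gamma$ with its range and write $\gamma[\sigma,\sigma']$ for a sub-path. Its local times $\ell^\gamma_y$ are normalized so that $\mathbf E_x\ell^X_y=G(x,y)$. The Green's function of $X$ killed on a closed set $D$ is denoted by $G_D$.

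We use standard random walk estimates from \cite[Chapters 4 and 6]{LL}. In particular, $G(x,y)=c_d\|x-y\|_2^{2-d}(1+O(|x-y|^{-2}))$ on $\Z^d$, with $c_6=3\pi^{-3}$. Also, the values on $\tB(s)$ of a positive harmonic function in $\tB(t)$, $s\le t/2$, have ratios $1+O(s/t)$; we call this Harnack's inequality.

Define the path measure $\mu_{xy}$ by $\int f\,\mathrm d\mu_{xy}=\mathbf E_x\int f(X[0,t])\,\mathrm d\ell_y^{X[0,t]}$. It has mass $G(x,y)$, and time reversal maps it to $\mu_{yx}$. Let $\mu^D_{xy}$ be its restriction to paths avoiding $D$. On paths that live beyond a stopping time $T$, $\mu_{xy}$ is the law of $X[0,T]$ followed by $\mu_{X_Ty}$. We refer to this decomposition as \emph{cutting} at $T$.

A \emph{bridge} is a sample of $\mu_{xy}/G(x,y)$. It visits a vertex $w$ with probability at most
\begin{equation}\label{mdef}
m(w):=G(x,w)G(w,y)/G(x,y)\lesssim G(x,w)+G(w,y).
\end{equation}
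If $|x|,|y|\ge R\ge2r$, it hits $B(r)$ with probability $O((r/R)^{d-2})$. Brownian motion stopped at its last visit to $B(R)$ is a mixture of bridges ending on $\partial B(R)$. Uniform bounds for bridges therefore pass to Brownian motion.

\subsection{Loop soup}
Let $\mathcal L$ be the loop soup of intensity $\frac12$ on $\tZ^d$, with occupation field $\ell$. By \cite[Proposition 2.1]{Lupu}, we may assume that $\ell=\phi^2/2$, that the loop clusters are the sign clusters, and that given $\mathcal L$ the signs are independent and uniform. All clusters are bounded. Let $\cC(A)$ be the union of $A$ and the clusters meeting it, and let $\cC_x:=\cC(\{x\})$.

Keeping only the loops that avoid $D$ gives the GFF with zero boundary condition on $D$; we denote its law by $\PP^D$. Given $\cC(A)$ and the loops in it, the other loops have law $\PP^{\cC(A)}$. This is the \emph{restriction property}. We also have $\PP(x\lr z)=\frac2\pi\arcsin\big(G(x,z)/\sqrt{G(x,x)G(z,z)}\big)$ by \cite[Proposition 5.2]{Lupu}. Averaging over signs gives
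\begin{equation}\label{twopt}
\E^D\big[|\phi_x|;x\lr z\big]=\sqrt{\tfrac2{\pi G_D(z,z)}}\,G_D(x,z),\qquad\E^D\big[|\phi_x\phi_z|;x\lr z\big]=G_D(x,z).
\end{equation}

Decreasing functions of $\mathcal L$ are positively correlated (FKG inequality, \cite[Theorem 20.4]{LP}). We often use this as follows. If $0\le Y\le Y^\circ$, where $Y^\circ$ is decreasing and $Y=Y^\circ$ on a decreasing event $\mathsf E$, then
\begin{equation}\label{loc}
\PP(\mathsf E)\,\E Y^\circ\le\E Y\le\E Y^\circ .
\end{equation}

Dynkin's isomorphism \cite{BFS,Dynkin} (see \cite{Werner} for metric graphs), followed by averaging over signs, gives for every measurable $\Psi\ge0$
\begin{equation}\label{dynkin}
\E^D\big[|\phi_x\phi_z|\Psi(\ell);x\lr z\big]=\int\mu^D_{xz}(\mathrm d\gamma)\,\E^D\big[\Psi(\ell+\ell^\gamma)\big].
\end{equation}
The cluster of $x$ in $\{\ell+\ell^\gamma>0\}$ is almost surely $\cC(\gamma)$. Added paths are always independent of $\mathcal L$.

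\subsection{Spines}
A \emph{target} is a finitely supported function $h:\Z^d\to[0,1]$. A finite set of vertices is identified with its indicator, and the subscript $N$ stands for the target $\partial B(N)$. Put
\[
F_h(\cC):=1-\prod_{z\in\cC\cap\Z^d}(1-h(z)),\qquad u^D_h(x):=\E^D\big[|\phi_x|F_h(\cC_x)\big]\le u_h(x).
\]
For a path $\gamma$ ending at $z\in\supp h$, define
\[
a_x(\gamma):=(2\ell_x+2\ell_x^\gamma)^{-\frac12},\qquad W(\gamma):=h(z)\,a_z(\gamma)\int_0^1\prod_{z'\in\cC(\gamma)\cap\Z^d\setminus\{z\}}(1-th(z'))\,\mathrm dt,
\]
and $\oW(\gamma):=\E W(\gamma)$. Both $a_x$ and $W$ decrease when loops are added, or when $\gamma$ is preceded by another path.

Let $\mu_x^D:=\sum_{z\in\supp h}\mu^D_{xz}$; we call a path sampled from it a \emph{spine}. Writing $F_h=\int_0^1\frac{\mathrm d}{\mathrm dt}F_{th}\,\mathrm dt$ and applying \eqref{dynkin}, we get for $\kappa\in\{0,1\}$
\begin{equation}\label{spine}
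\E^D\big[|\phi_x|^{1-\kappa}F_h(\cC_x)\big]=\int\mu_x^D(\mathrm d\gamma)\,\E^D\big[a_x(\gamma)^\kappa W(\gamma)\big].
\end{equation}
Cut at a stopping time $T$ and discard the first piece. This shows that the spines living beyond $T$ contribute at most
\begin{equation}\label{sub}
\mathbf E_x\big[u_h(X_T);T<\tau_D\big]
\end{equation}
to $u^D_h(x)$. If $T\le\tau_{\supp h}$, then \eqref{sub} bounds $u_h^D(x)$ itself.

A \emph{seed} is a quadruple $\bv=(v,v',\kappa,\kappa')$ with $v\ne v'$ and $\kappa,\kappa'\in\{0,1\}$. Set
\begin{align*}
Z_h(\bv)&:=\E\big[|\phi_v|^{1-\kappa}|\phi_{v'}|^{1-\kappa'}F_h(\cC_v)F_h(\cC_{v'});v\nlr v'\big],\\
\Xi(\gamma,\gamma')&:=a_v(\gamma)^\kappa a_{v'}(\gamma')^{\kappa'}\one_{\gamma\nlr\gamma'}.
\end{align*}
Note that $\PP(\mathsf H^v_{v'}(N))=\frac14Z_N(v,v',1,1)$. On $\{\gamma\nlr v'\}$, adding $\gamma$ does not change the cluster of $v'$. So \eqref{dynkin} can be applied twice, and
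\begin{equation}\label{twospine}
Z_h(\bv)=\iint\mu_v(\mathrm d\gamma)\mu_{v'}(\mathrm d\gamma')\,\E\big[\Xi(\gamma,\gamma')W(\gamma)W(\gamma')\big].
\end{equation}

Let $\Xi(s)$ be the value of $\Xi$ when both paths are stopped at $\tau_s$. For independent Brownian motions from $v$ and $v'$, define
\[
q_\bv(s):=\E\,\Xi(s),\qquad g(s):=q_{\bv_0}(s),\quad\text{where }\bv_0:=(0,\mathbf e_1,1,0).
\]
These functions are non-increasing in $s$.

Suppose that $v,v'\in\tB(s_1)$ and $s_1\le s$. Let $\mathsf B$ be the event that the part of one path after $\tau_s$ is connected either to $\tB(s_1)$ or to the part of the other path after $\tau_{s_1}$. Then
\begin{equation}\label{twolevel}
\Xi(\gamma,\gamma')\ge\Xi(s)-\Xi(s_1)\one_{\mathsf B},\qquad\E[\Xi(s_1)\one_{\mathsf B}\mid\gamma,\gamma']\le\E[\Xi(s_1)\mid\gamma,\gamma']\,\PP(\mathsf B\mid\gamma,\gamma'),
\end{equation}
the second bound by FKG. The last two factors depend on the paths before and after $\tau_{s_1}$, respectively.

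\begin{lemma}\label{flat}
Suppose that $h=0$ on $B(t)$ and $p:=\PP(\tB(t)\lr\supp h)\le\frac12$. Let $4\le s\le t/2$.
\begin{enumerate}
\item If $\gamma_1\subset\tB(t)$, the concatenation $\gamma_1\gamma_2$ satisfies $\oW(\gamma_1\gamma_2)\ge(1-p)\oW(\gamma_2)$.
\item On $\tB(s)$ we have $u_h=(1+O(p+s/t))u_h(0)$.
\item If $v,v'\in\tB(s/2)$, then $Z_h(\bv)\le(1+O(p+s/t))\,q_\bv(s)u_h(0)^2$.
\end{enumerate}
Moreover, as $N\to\infty$,
\begin{equation}\label{thetau}
\theta_d(N)\sim(2\pi G(0,0))^{-\frac12}u_N(0).
\end{equation}
\end{lemma}

\begin{proof}
Item (1) follows from \eqref{loc}, since $W(\gamma_1\gamma_2)=W(\gamma_2)$ on $\{\tB(t)\nlr\supp h\}$. By (1) and \eqref{sub}, $(1-p)f\le u_h\le f$ in $\tB(t)$, where $f(x):=\mathbf E_xu_h(X_{\tau_t})$. Harnack's inequality gives (2).

For (3), take $x\in\tB(s/2)$ and cut the spine in \eqref{spine} at $\tau_s$ into $\gamma_1\gamma_2$. Bound $a_x(\gamma)$ by $a_x(\gamma_1)$, and bound $W(\gamma)$ by the value of $W(\gamma_2)$ computed without the loops through $x$. These two bounds involve disjoint sets of loops. By \eqref{loc}, restoring the removed loops costs a factor at most $(1-p)^{-1}$. Hence, for every $D$,
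\begin{equation}\label{onesp}
\E^D\big[|\phi_x|^{1-\kappa}F_h(\cC_x)\big]\le(1-p)^{-1}\max_{\partial B(s)}u_h\cdot\mathbf E_x\E^D\big[a_x(X[0,\tau_s])^\kappa;\tau_s<\tau_D\big].
\end{equation}
In $Z_h(\bv)$, condition on $D=\cC_v$ and apply \eqref{onesp} at $v'$. This replaces the cluster of $v'$ by a path $\gamma'[0,\tau_s]$ not connected to $v$. Next condition on $D=\cC(\gamma'[0,\tau_s])$ and apply \eqref{onesp} at $v$. Together with (2), this proves (3).

Finally, fix $s$, put $t=s^2$ and $h=\partial B(N)$, and let $N\to\infty$. Then $p\to0$ by \eqref{onearm} and a union bound. Put $\bar a_s:=\E a_0(X[0,\tau_s])$. By \eqref{onesp},
\[
2\theta_d(N)\le(1+O(1/s))\,\bar a_su_N(0).
\]
For the matching lower bound, apply FKG in \eqref{spine}, keep only the spines that do not return to $0$ after $\tau_s$, and use (1), (2) and \eqref{sub}. Since $\ell_0+\ell_0^X$ is $G(0,0)$ times a Gamma$(\frac32)$ variable, $\bar a_s\to\sqrt{2/(\pi G(0,0))}$. This proves \eqref{thetau}.
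\end{proof}

Combining \eqref{onearm}, \eqref{thetau} and the symmetry between the faces of a box, we obtain
\begin{equation}\label{usize}
u_N(x)\asymp\vartheta(N-|x|)\qquad\text{for }|x|\le N-2 .
\end{equation}

We next bound the probability of connecting to a box. For $d\ne6$, the second bound below is contained in \cite{CDone}.

\begin{lemma}\label{box}
Let $r\ge2$ and $R\ge10r$.
\begin{enumerate}
\item For $|x|\ge2r$, $\PP(x\lr B(r))\lesssim u_{B(r)}(x)\lesssim r^{d-2}\vartheta(r)|x|^{2-d}$.
\item $\PP(B(r)\lr\partial B(R))\lesssim r^{d-2}\vartheta(r)\vartheta(R)$.
\item If $d\ge6$, a bridge with both endpoints outside $B(R)$ is connected to $\tB(r)$ with probability $O(r^{d-2}\vartheta(r)R^{4-d})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By FKG and \eqref{sub}, for every $D$ and $|z|\ge2r$,
\begin{equation}\label{ptbox}
\sqrt{G_D(z,z)}\;\PP^D(z\lr B(r))\lesssim u^D_{B(r)}(z)\lesssim\vartheta(r)\,\mathbf P_z(\tau_{2r}<\tau_D).
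\end{equation}
Taking $D=\emptyset$ gives (1).

For (2), choose $f\ge0$ equal to $1$ on $B(2r)$ and $0$ outside $B(3r)$, with $|\Delta f|\lesssim r^{-2}$. For $z\in\partial B(R)$, optional stopping gives $\mathbf P_z(\tau_{2r}<\tau_D)\lesssim r^{-2}\sum_{x\in B(4r)}G_D(z,x)$. With \eqref{ptbox} and \eqref{twopt}, this yields
\[
\PP^D(z\lr B(r))\lesssim r^{-2}\vartheta(r)\sum\nolimits_{x\in B(4r)}\E^D[|\phi_x|;x\lr z].
\]
Enumerate $\partial B(R)$ as $z_1,z_2,\dots$, apply this with $z=z_i$ and $D=\cC(\{z_1,\dots,z_{i-1}\})$, and sum over $i$. We get $\PP(B(r)\lr\partial B(R))\lesssim r^{-2}\vartheta(r)\sum_{x\in B(4r)}u_R(x)$, and (2) follows from \eqref{usize}.

For (3), either the bridge hits $B(3r)$, or it visits a vertex $w\notin B(3r)$ that has a neighbor connected to $B(r)$. Use (1), \eqref{mdef} and the bound $\sum_wG(x,w)G(w,0)\lesssim|x|^{4-d}$.
\end{proof}

\section{The Laplacian of the one-arm function}\label{seclap}

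We prove a more general identity, which is also needed in Section \ref{sec6d}. Let $D$ be empty or the closure of the cluster of a vertex. Let $\Delta_D$ be the Laplacian on $\Z^d\setminus D$ with killing on $D$, so that $-\Delta_DG_D(\cdot,y)=\one_y$.

Let $K\subset\Z^d$ be finite. To each cluster $\cC$ assign a number $\Phi(\cC)$, which vanishes unless $\cC$ meets $K$. We assume that $\Phi(\cC)$ is a polynomial of bounded degree in $(|\phi_z|)_{z\in K}$, with bounded coefficients determined by $\cC\cap\Z^d$ and by the partition of the vertices into clusters. Write $\partial_w$ for the derivative in $|\phi_w|$. For $w\nlr w'$, put
\[
\nabla_{ww'}\Phi:=\Phi(\cC_w\cup\cC_{w'})-\Phi(\cC_w)-\Phi(\cC_{w'}),
\]
where the first term is evaluated in the partition with these two clusters merged.

\begin{proposition}\label{identity}
Let $u(x):=\E^D[|\phi_x|\Phi(\cC_x)]$ and $w\in\Z^d\setminus D$. Suppose that $\Phi(\{w\})=0$ when $\phi_w=0$. Then
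\[
-\Delta_Du(w)=\E^D\big[\partial_w\Phi(\cC_w)\big]+\frac1{2d}\sum_{w'\sim w,\ w'\notin D}\E^D\big[|\phi_{w'}|\nabla_{ww'}\Phi;\ w\nlr w'\big].
\]
\end{proposition}

\begin{proof}
Let $\sigma_\cC$ be the sign of $\cC$, and let $S:=\sum_\cC\sigma_\cC\Phi(\cC)$, which is a finite sum. Averaging over signs gives $u(x)=\E^D[\phi_xS]$.

Call an edge open if $\phi$ has no zero on it. Given the values at the vertices, edges are independent, and $e=\{w,w'\}$ is open with probability $p_e=1-\exp(-(\phi_w\phi_{w'})_+/d)$. Let $\bar S$ be the conditional expectation of $S$ given these values. As a function of $\phi_w$, it has polynomial growth and is smooth away from $0$. It is also continuous at $0$, because $w$ is then isolated and $\Phi(\{w\})=0$. Gaussian integration by parts in the single variable $\phi_w$ gives
\[
-\Delta_Du(w)=\E^D\big[(-\Delta_D\phi)(w)\,\bar S\big]=\E^D\big[\partial\bar S/\partial\phi_w\big].
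\]

The explicit dependence on $|\phi_w|$ contributes $\sigma_{\cC_w}\sum_\cC\sigma_\cC\partial_w\Phi(\cC)$. Its average over signs is $\partial_w\Phi(\cC_w)$.

For an edge $e=\{w,w'\}$, we have $\partial p_e/\partial\phi_w=d^{-1}\phi_{w'}(1-p_e)\one_{\phi_w\phi_{w'}>0}$. By Russo's formula, this edge contributes
\[
d^{-1}\,\E^D\big[\phi_{w'}(S^e-S);\ \phi_w\phi_{w'}>0,\ e\text{ closed}\big],
\]
where $S^e$ is the value of $S$ after opening $e$. If $w\lr w'$, then $S^e=S$. If $w\nlr w'$, then $e$ is closed and the two signs agree with probability $\frac12$. The terms of $S^e-S$ that belong to other clusters carry independent signs and average to zero. Thus the contribution of $e$ is $\frac1{2d}\E^D[|\phi_{w'}|\nabla_{ww'}\Phi;w\nlr w']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $D=\emptyset$ and $\Phi=F_h$, for which $\nabla_{ww'}\Phi=-F_h(\cC_w)F_h(\cC_{w'})$. We obtain
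\begin{equation}\label{lap}
\Delta u_h(w)=\frac1{2d}\sum_{w'\sim w}Z_h(w,w',1,0)\qquad\text{whenever }h(w)=0 .
\end{equation}
The theorem is the case $h=\partial B(N)$.
\end{proof}

Let $\pi_N:=\Delta u_N(0)=Z_N(\bv_0)$. Since $B_x(N-|x|)\subset B(N)\subset B_x(N+|x|)$, Theorem \ref{thm3} implies
\begin{equation}\label{sandwich}
\pi_{N+|x|}\le\Delta u_N(x)\le\pi_{N-|x|}\qquad\text{for }|x|\le N-2 .
\end{equation}

\begin{corollary}\label{order}
For every $d\ge3$ and $N\ge C$, $\pi_N\asymp N^{-2}\vartheta(N)$.
\end{corollary}

\begin{proof}
Sum \eqref{sandwich} against a smooth cutoff supported in $B(N/2)$, and move $\Delta$ onto the cutoff. By \eqref{usize}, this gives $\pi_{2N}\lesssim N^{-2}\vartheta(N)$.

By \eqref{usize} again, there is $\epsilon>0$ such that $u_N\ge2u_N(0)$ on $\partial B((1-\epsilon)N)$ for large $N$. Optional stopping at this boundary, together with \eqref{sandwich}, gives $u_N(0)\le CN^2\pi_{\epsilon N}$.
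\end{proof}

\section{Non-connection probabilities in dimension six}\label{sec6d}

In this section $d=6$. We need the following estimate of Gao \cite[Sections 1.2 and 5]{Gao}. Add to the loop soup in $\tB(R)$ a Brownian path from $0$ stopped at the boundary. Let $\mathcal K$ be the vertex set of the resulting cluster of $0$, and let $\Gamma_0$ be the total local time at $0$. Let $\mathrm{Es}_{\mathcal K}$ be the probability that simple random walk from $0$ never returns to $\mathcal K$. Then
\begin{equation}\label{gao}
b(R):=\E\big[(2\Gamma_0)^{-\frac12}\mathrm{Es}_{\mathcal K}\big]\lesssim(\log R)^{-\frac12}.
\end{equation}

A walk on $\partial B(4R)$ avoids $B(R)$ forever with probability at least $c$. Hence $g(4R)\lesssim b(R)$. Conversely, apply Lemma \ref{flat}(3) with $t=2s$ and $N=s\log^2s$, which is allowed by Lemma \ref{box}(2). It gives $g(s)\gtrsim\pi_N/\vartheta(N)^2$. By Corollary \ref{order}, we conclude that
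\begin{equation}\label{gorder}
g(s)\asymp(\log s)^{-\frac12}.
\end{equation}

The aim of this section is the following refinement.

\begin{proposition}\label{prop6}
We have $g(r)^2\log r\to\pi^3/216$. For $\bv=(v,v',1,1)$ with $v\in\tB(1)$, the ratio $q_\bv(r)/g(r)$ converges to a positive finite limit. Moreover, whenever $r\ge C$ and $\chi\le r/\log^3r$,
\begin{equation}\label{qorder}
q_\bv(r)\asymp(\chi\wedge1)^{\frac32}\sqrt{\log(\chi+2)/\log r}.
\end{equation}
\end{proposition}

\subsection{Connecting two bridges}
Let $x,y,x',y'\in\Z^6$, and let $\varrho\ge2$ be the $\ell^\infty$-distance between $\{x,y\}$ and $\{x',y'\}$. Let $\con$ be the probability that independent bridges from $x$ to $y$ and from $x'$ to $y'$ are connected. Let $m,m'$ be the corresponding functions \eqref{mdef}.

Fix vertices $w,z$. Choose neighbors $w'\sim w$ and $z'\sim z$, an ordering $(w_1,w_2)$ of $\{w,w'\}$, and an ordering $(z_1,z_2)$ of $\{z,z'\}$. Take paths
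\[
\eta_0\sim\mu_{x'z},\qquad\eta_1\sim\mu_{w_1z_1},\qquad\eta_2\sim\mu_{w_2y},\qquad\eta_3\sim\mu_{z_2y'} .
\]
Set
\[
\Theta:=a_wa_z\one\{\eta_1,\eta_2,\eta_3\text{ are pairwise not connected, and }\eta_0\nlr\eta_2\},
\]
where $a_w$ and $a_z$ use the local times of $\eta_1,\eta_2,\eta_3$. Summing over the $4\cdot12^2$ choices, define
\[
V(w,z):=\frac1{12^2}\sum\frac{\int\E\Theta\ \mathrm d\mu_{x'z}\,\mathrm d\mu_{w_1z_1}\,\mathrm d\mu_{w_2y}\,\mathrm d\mu_{z_2y'}}{G(x',z)G(w,z)G(w,y)G(z,y')}.
\]

\begin{lemma}\label{H}
We have $V\lesssim1$ and
\begin{equation}\label{Hform}
\con=\sum\nolimits_{w,z}m(w)G(w,z)m'(z)V(w,z)+O(\varrho^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Apply Proposition \ref{identity} with
\[
\Phi(\cC)=|\phi_y\phi_{x'}\phi_{y'}|\,\one\{y\in\cC,\ x'\lr y',\ x'\notin\cC\}.
\]
By \eqref{dynkin}, $u(x)=G(x,y)G(x',y')(1-\con)$. The function $G(\cdot,y)G(x',y')-u$ vanishes at infinity, and Proposition \ref{identity} shows that it is superharmonic. It is therefore the potential of minus its Laplacian:
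\begin{multline*}
G(x,y)G(x',y')\,\con=G(x,y)\,\E\big[|\phi_{x'}\phi_{y'}|;x'\lr y'\lr y\big]\\
+\frac1{12}\sum_wG(x,w)\sum_{w',(w_1,w_2)}\E\big[|\phi_{w'}\phi_y\phi_{x'}\phi_{y'}|;\ w_2\lr y\,\Vert\,w_1\lr x'\lr y'\big].
\end{multline*}
The first term contributes to $\con$ the probability that $y$ is connected to the second bridge. This is $O(\varrho^{-2})$ by \eqref{mdef}.

In the second term, condition on $D=\cC_y$. Apply Proposition \ref{identity} in the variable $x'$ to
\[
\Phi'(\cC)=|\phi_{w_1}|^{\one\{w_1=w'\}}\,|\phi_{y'}|\,\one\{w_1,y'\in\cC\},
\]
and invert $\Delta_D$ in the same way. The derivative terms occur at $w_1$ and $y'$. They are $O\big((G(x',w)+G(x',y'))G(w,y')\big)$, and the cluster of $y$ gives a factor $O(G(w,y))$. So their contribution to $\con$ is at most $C\sum_wm(w)(m'(w)+G(w,y'))\lesssim\varrho^{-2}$. The remaining terms are
\[
\frac{G(x,w)}{12^2}\,\E\big[G_{\cC_y}(x',z)\,|\phi_{w'}\phi_{z'}\phi_y\phi_{y'}|;\ w_2\lr y\,\Vert\,w_1\lr z_1\,\Vert\,z_2\lr y'\big].
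\]
By the restriction property and \eqref{twopt}, this expectation is at most a constant times $G(x',z)G(w,y)G(w,z)G(z,y')$. By three applications of \eqref{dynkin}, it equals the integral of $\E\Theta$.
\end{proof}

Suppose that $|w-z|$, $|w-y|$ and $|z-y'|$ are all at least $s\log^2s$. Cut $\eta_1$ and $\eta_2$ when they first hit $\partial B_w(s)$. Cut $\eta_3$ and the reversal of $\eta_1$ when they first hit $\partial B_z(s)$. The four initial pieces are independent Brownian motions. The remaining middle parts, denoted by $\eta_i^s$, have the original masses up to factors $1+o(1)$ as $s\to\infty$.

Let $\Xi_w(s)$ be $a_w$ times the indicator that the two pieces near $w$ are not connected, and define $\Xi_z(s)$ likewise. Each has mean $g(s)$, and $\Theta\le\Xi_w(s)\Xi_z(s)$. Furthermore,
\begin{equation}\label{twojunc}
g(s)^2\le\E[\Xi_w(s)\Xi_z(s)]\le(1+o(1))g(s)^2 .
\end{equation}
The lower bound is FKG. For the upper bound, compute the two factors using only the loops inside $\tB_w(s\log s)$ and $\tB_z(s\log s)$, respectively. They then become independent, and by \eqref{loc} and Lemma \ref{box}(2) their means change by factors $1+o(1)$. Hence, for such $w$ and $z$,
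\begin{equation}\label{Vup}
V(w,z)\le(4+o(1))g(s)^2 .
\end{equation}

\begin{lemma}\label{conbound}
We have $\con\lesssim\log(2+|x-y|/\varrho)/\log\varrho$.
\end{lemma}

\begin{proof}
By \eqref{mdef},
\begin{equation}\label{Gm}
\sum\nolimits_zG(w,z)m'(z)\lesssim(1+|w-x'|)^{-2}+(1+|w-y'|)^{-2}.
\end{equation}
Also, $m(w)\lesssim|x-y|^4|w-x|^{-8}$ when $|w-x|\ge2|x-y|$. Summing over dyadic shells gives
\[
\sum\nolimits_{w,z}m(w)G(w,z)m'(z)\lesssim\log(2+|x-y|/\varrho).
\]
For $s'\le\varrho/2$, the pairs with $|w-y|\le s'$, $|z-y'|\le s'$ or $|w-z|\le s'$ contribute $O((s'/\varrho)^2)$ to this sum. In the first two cases, use \eqref{Gm} and its symmetric version. In the third, use that $\sum_wm(w)m'(w+k)\lesssim\varrho^{-2}$ for $|k|\le s'$. Now take $s=\varrho/\log^3\varrho$ and $s'=s\log^2s$, and combine \eqref{Hform}, \eqref{Vup} and \eqref{gorder}.
\end{proof}

An endpoint inside an edge is handled by running the bridge to the first vertex and applying Lemma \ref{box} to a box of bounded size. So Lemma \ref{conbound} holds for all points of $\tZ^6$.

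From now on, $L:=\log r$. Consider a seed in $\tB(r/L^2)$ and $R\ge r$. Apply \eqref{twolevel} with $(s_1,s)=(r/L,r)$. After $\tau_{r/L}$, a path stopped at $\tau_R$ is contained in a mixture of bridges ending on $\partial B(2R)$. Lemmas \ref{conbound} and \ref{box}(3) therefore give
\begin{equation}\label{crude}
0\le q_\bv(r)-q_\bv(R)\lesssim q_\bv(r/L)\,\log(2R/r)/L .
\end{equation}
Together with \eqref{gorder}, this shows that $g(r/L^k)\sim g(r)$ for every fixed $k$.

\begin{lemma}\label{J}
Let $t=rL^2$ and $R=re^{\sqrt L}$. For independent Brownian motions $\gamma,\gamma'$ from $0$, as $r\to\infty$,
\[
J(r):=\PP\big(\gamma[\tau_t,\tau_R]\lr\gamma'[\tau_t,\tau_R]\big)=\big(108\pi^{-3}+o(1)\big)\,g(r)^2\sqrt L .
\]
\end{lemma}

\begin{proof}
The time $\tau_R$ precedes the last visit to $B(R)$. With probability $1-O(L^{-4})$, it follows the last visit to $B(R/L)$. So it suffices to prove the same asymptotics for $\con$ when $x,x'\in\partial B(t)$ and $y,y'\in\partial B(R')$, with $R'\in\{R,R/L\}$. Up to a further error $O(L^{-4})$, we may assume that $|x-x'|\ge t/L$ and $|y-y'|\ge R'/L$.

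Call $(w,z)$ regular if $tL\le|w|,|z|\le R'/L$ and $|w-z|\ge t$. By \eqref{mdef} and \eqref{Gm}, the other pairs contribute $O(\log L)$ to $\sum mGm'$. For regular pairs, $m(w)\sim G(0,w)$ and $m'(z)\sim G(0,z)$. Since $\sum_zG(w,z)G(z,0)\sim9\pi^{-3}\|w\|_2^{-2}$ and the unit sphere of $\mathbb R^6$ has area $\pi^3$,
\[
\sum_{(w,z)\text{ regular}}m(w)G(w,z)m'(z)=\big(27\pi^{-3}+o(1)\big)\sqrt L .
\]
Take $s=r/L^3$. As in the proof of Lemma \ref{conbound}, \eqref{Vup} now yields the upper bound.

For the lower bound, we show that $V\ge(4-o(1))g(s)^2$ at regular pairs. Put $s_1=s/L$. We have
\[
\Theta\ge\Xi_w(s)\Xi_z(s)-\Xi_w(s_1)\Xi_z(s_1)\one_{\mathsf B'},
\]
where $\mathsf B'$ is the union of the following events:
\begin{itemize}
\item $\tB_w(s)\lr\tB_z(s)$;
\item for some distinct $i,j\in\{1,2,3\}$, $\eta_i^s$ is connected to $\tB_w(s_1)\cup\tB_z(s_1)\cup\eta_j^{s_1}$;
\item $\eta_0$ is connected to $\tB_w(s_1)\cup\eta_2^{s_1}$.
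\end{itemize}
Condition on the pieces cut at scale $s_1$. In each pair of bridges above, the endpoint sets are at distance at least $s/2$, and all endpoints lie in $B(R)$. By Lemmas \ref{conbound} and \ref{box}, the conditional probability of $\mathsf B'$ is $O(L^{-1/2})$. Since $\mathsf B'$ is increasing, FKG and \eqref{twojunc} bound the subtracted term by $O(L^{-1/2})g(s_1)^2$. The first term has mean at least $g(s)^2$ by \eqref{twojunc}.
\end{proof}

\subsection{Recursion over scales}
\begin{lemma}\label{step}
For a seed in $\tB(r/L^2)$ and $R=re^{\sqrt L}$,
\[
q_\bv(R)=q_\bv(r)\,(1-J(r))+O\big(q_\bv(r/L)\,L^{-1}\log L\big).
\]
This and \eqref{crude} remain true if $\Xi$ is multiplied by the indicator of an event determined by the paths up to $\tau_{r/L}$.
\end{lemma}

\begin{proof}
Let $t=rL^2$ and $\mathsf E:=\{\gamma[\tau_t,\tau_R]\lr\gamma'[\tau_t,\tau_R]\}$. Then
\[
0\le\Xi(r)\one_{\mathsf E^c}-\Xi(R)\le\Xi(r/L)\one_{\mathsf M}.
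\]
Here $\mathsf M$ is the event that $\gamma[\tau_r,\infty)\lr\tB(r/L)\cup\gamma'[\tau_{r/L},\tau_t]$, or the same with $\gamma$ and $\gamma'$ exchanged. As in \eqref{crude}, the right side has mean $O(q_\bv(r/L)L^{-1}\log L)$.

It remains to estimate $\E[\Xi(r)\one_{\mathsf E^c}]$. Given the paths up to $\tau_r$, the event $\mathsf E$ has probability $J(r)+O(L^{-2})$ by Harnack's inequality. So FKG gives the lower bound $q_\bv(r)(1-J(r)-O(L^{-2}))$.

For the upper bound, compute $\Xi(r)$ with the loops inside $\tB(rL)$, and $\mathsf E$ with all other loops. This increases $\Xi(r)\one_{\mathsf E^c}$ and makes the two factors independent given the paths. By \eqref{loc} and Lemma \ref{box}(2), the mean of the first factor grows by a factor $1+O(1/L)$. By Lemma \ref{box}(3), the conditional probability of $\mathsf E$ drops by $O(1/L)$. An indicator as in the statement affects none of these steps.
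\end{proof}

\begin{proof}[Proof of Proposition \ref{prop6}]
Given $r_0$, put $L_j:=\log r_j$ and $r_{j+1}:=r_je^{\sqrt{L_j}}$. By Lemmas \ref{J} and \ref{step} and by \eqref{gorder},
\[
g(r_{j+1})^{-2}-g(r_j)^{-2}=(216\pi^{-3}+o(1))(L_{j+1}-L_j).
\]
Summing over $j$ and using the monotonicity of $g$ proves the first claim.

Next, let $q$ be any function to which Lemma \ref{step} applies from scale $r_0$ on. We claim that if $q(r_0/L_0)\le C_1q(r_0)$ and $r_0\ge C(C_1)$, then
\begin{equation}\label{claim}
q(r)/g(r)\text{ converges, and it is comparable to }q(r_0)/g(r_0)\text{ for all }r\ge r_0 .
\end{equation}
Indeed, $J(r_j)\to0$, so Lemma \ref{step} gives inductively $q(r_{j+1}/L_{j+1})\le q(r_j)\le2q(r_{j+1})$. Hence $q/g$ changes from $r_j$ to $r_{j+1}$ by a factor $1+O(L_j^{-1}\log L_j)$. These errors have a small sum, because $L_{j+1}=L_j+\sqrt{L_j}$. Monotonicity covers the intermediate scales, and \eqref{claim} follows.

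\textbf{When $\chi\ge C_0$}, for a large constant $C_0$, choose $r_0$ with $r_0/\log^3r_0=\chi$. By Lemma \ref{conbound}, the two paths stopped at $\tau_{r_0}$ are connected with small probability. Also, $\E a_v\lesssim1$ even without loops, and $a_v\ge c$ with probability close to $1$. So $q_\bv\asymp1$ on $[r_0/L_0,r_0]$, and \eqref{claim} gives the assertions.

\textbf{When $\chi\le C_0$}, put $\chi_1:=\chi\wedge1$. We first show that $q_\bv(r)\lesssim\chi_1^{3/2}$ for $r\ge C$. Let $v\in D$, and stop a Brownian motion from $v'$ at $\tau_D\wedge\tau_r$. Its local time at $v'$ is exponential with mean $G'\lesssim\chi_1$, and it is independent of the event $\{\tau_r<\tau_D\}$, which has probability $O(G')$. Hence
\[
\mathbf E_{v'}\E^D[a_{v'};\tau_r<\tau_D]\lesssim\chi_1^{1/2}.
\]
Apply this with $D=\cC(\gamma)$, and then at $v$ with $D=\cC_{v'}$. We get $q_\bv(r)\lesssim\chi_1\PP(v\nlr v')\lesssim\chi_1^{3/2}$, by the arcsine formula.

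For the lower bound, fix a large integer $\rho$. Take a self-avoiding lattice path $\Gamma$ from $\rho\mathbf e_1$ to $-\rho\mathbf e_1$ that passes through $v$ and $v'$ and follows the first axis outside $B(CC_0)$. If $\chi\le1$, we choose it to contain the geodesic between $v$ and $v'$. Between these two points, choose an interval $I\subset\Gamma$ without vertices, whose length and distances to $v,v'$ are all of order $\chi_1$. Removing $I$ splits the $1$-neighborhood of $\Gamma$ in $\tZ^6$ into two corridors.

Let $\tilde q\le q_\bv$ be obtained by requiring each path to stay in its corridor until $\tau_\rho$. By gambler's ruin, with probability $\gtrsim\chi_1^2$ both paths do so, with local times $O(\chi_1)$ at $v$ and $v'$. With probability $\gtrsim\chi_1^{1/2}$, the field vanishes somewhere in $I$ and $\ell_v,\ell_{v'}\lesssim\chi_1$. By FKG, at a constant cost we may also require a zero in the middle third of every edge that touches $\Gamma$ but is not part of it. On these events $\Xi(\rho)\gtrsim\chi_1^{-1}$. So $\tilde q(\rho)\ge c(\rho)\chi_1^{3/2}$.

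Put $r_0=\rho\log^3\rho$. Between $\tau_\rho$ and $\tau_{r_0}$, each path is connected to the other corridor, or to its own starting point, with probability $O(\rho\cdot\rho^{-2})$. This follows from Lemma \ref{box}(3) applied to unit boxes. By Lemma \ref{conbound}, these two pieces are also unlikely to be connected to each other. So FKG gives $\tilde q(r_0)\ge\frac12\tilde q(\rho)$ for large $\rho$. Now \eqref{claim} applies to $\tilde q$, and it shows that $q_\bv(r)\gtrsim\chi_1^{3/2}g(r)$.

Finally, \eqref{crude} and the upper bound on $q_\bv$ give
\[
q_\bv(r/L)-q_\bv(r)\lesssim\chi_1^{3/2}L^{-1}\log L=o(q_\bv(r)),
\]
uniformly in $\bv$. So \eqref{claim} applies to $q_\bv$ itself from a constant scale on, where $q_\bv\asymp\chi_1^{3/2}$.
\end{proof}

\section{Two-arm asymptotics for $d\ge6$}\label{sechigh}

Let $d\ge6$ and fix $\epsilon\in(0,\frac12)$. To avoid the blow-up of $u_N$ near the boundary, we use the sparse target
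\[
h=h_N:=\lambda N^{-2}\vartheta(N)\one_{B(2N)\setminus B(N)},\qquad\lambda:=\log\log N .
\]
Note that $u_h\le u_N$ and $Z_h\le Z_N$ inside $\tB(N)$.

\begin{lemma}\label{soft}
Uniformly in $x\in\tB((1-\epsilon)N)$, we have $u_{(1+\epsilon)N}(x)\le u_h(x)+o(\vartheta(N))$. In particular, $u_h(x)\asymp\vartheta(N)$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ contain each vertex $z$ independently with probability $h(z)$, and put $D:=\cC(\mathcal K)$. Let $\gamma$ be a Brownian motion from $x$ stopped at $\tau_{(1+\epsilon/2)N}$. Split according to whether $x\in D$. By the restriction property, \eqref{sub} and \eqref{usize},
\[
u_{(1+\epsilon)N}(x)\le u_h(x)+C\vartheta(N)\,\PP(\gamma\cap D=\emptyset).
\]
Keeping only the event $|\cC_x\cap\mathcal K|=1$ and using \eqref{twopt}, we also have
\begin{align*}
u_h(x)&\ge\sum\nolimits_zh(z)\,\E\big[|\phi_x|;x\lr z,\ x\notin D\big]\gtrsim\sum\nolimits_zh(z)\,\E G_D(x,z)\\
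&\ge\E\Big[\sum\nolimits_zh(z)\ell_z^\gamma;\ \gamma\cap D=\emptyset\Big].
\end{align*}
The left side is $O(\vartheta(N))$. By the invariance principle, $\sum_zh(z)\ell^\gamma_z\ge\sqrt\lambda\,\vartheta(N)$ with probability $1-o(1)$. Hence $\PP(\gamma\cap D=\emptyset)\to0$.
\end{proof}

Set $s=s_N:=N/\log^2N$ if $d=6$, and $s=s_N:=N^{1/d}$ if $d\ge7$. Put $t:=s\log N$ and $s_1:=s/\log s$. By Lemma \ref{box}(2), Lemma \ref{flat} applies around every vertex $o\in B((1-\epsilon)N)$, with $p+s/t\to0$.

When $d\ge7$, Lemma \ref{flat}(3) combined with \eqref{CD} or Corollary \ref{order} shows that $q_\bv$ has a positive limit, for $\bv=(v,v',1,1)$ and for $\bv_0$. So for every $d\ge6$,
\begin{equation}\label{gall}
g(s_N)\asymp\big(N^2\vartheta(N)\big)^{-1},\qquad g(s_{cN})\sim g(s_N),\qquad\lim_{r\to\infty}\frac{q_\bv(r)}{g(r)}\in(0,\infty).
\end{equation}

\begin{lemma}\label{factor}
Let $\bv$ be $\bv_0$ or a fixed seed $(v,v',1,1)$ with $v\in\tB(1)$. Uniformly in vertices $o\in B((1-\epsilon)N)$, the translated seed satisfies
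\[
Z_h(o+\bv)\sim q_\bv(s)u_h(o)^2,\qquad Z_N(o+\bv)\le(1+o(1))\,q_\bv(s)u_N(o)^2 .
\]
For $d=6$ this holds uniformly over the seeds with $\chi\le N/\log^7N$.
\end{lemma}

\begin{proof}
The upper bounds are Lemma \ref{flat}(3). By \eqref{twospine} and FKG,
\begin{equation}\label{FKGlow}
Z_h\ge\iint\mu_v(\mathrm d\gamma)\mu_{v'}(\mathrm d\gamma')\,\oW(\gamma)\oW(\gamma')\,\E\,\Xi(\gamma,\gamma').
\end{equation}
Insert \eqref{twolevel}, with boxes centered at $o$. By Lemma \ref{flat}(1) and (2), the term $\Xi(s)$ contributes at least $(1-o(1))q_\bv(s)u_h(o)^2$.

For the subtracted term, cut both spines at $\tau_{s_1}$. Bound $\oW(\gamma)$ by $h(z)(2\ell_z^\gamma)^{-1/2}$, where $z$ is the endpoint and only the second piece is used. Weighted by $h(z)$, each second piece has total mass $O(\lambda\vartheta(N))$. After normalization it is a mixture of bridges, and $\ell_z^\gamma$ is exponential with mean $G(0,0)$. Thus $(\ell_z^\gamma)^{-1/2}$ is bounded in $L^{3/2}$.

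Under the normalized measure, the two endpoints are within distance $s$ of each other with probability $O((s/N)^d)$. Otherwise, when $d=6$, Lemmas \ref{conbound} and \ref{box}(3) give
\begin{equation}\label{Bsmall}
\PP(\mathsf B)\lesssim\log\log N/\log N .
\end{equation}
When $d\ge7$ the same bound holds: in place of Lemma \ref{conbound}, use the union bound $\con\lesssim\sum mGm'\lesssim\varrho^{6-d}$. By H\"older's inequality, the subtracted term is at most
\[
C\,q_\bv(s_1)\,\lambda^2\vartheta(N)^2\,(\log\log N/\log N)^{1/3}.
\]
This is $o(q_\bv(s)u_h(o)^2)$, because $u_h(o)\asymp\vartheta(N)$ and $q_\bv(s_1)\lesssim q_\bv(s)$ by \eqref{gall} and \eqref{qorder}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm4} for $d\ge6$]
Define $U_N(y):=2d\,g(s_N)N^2u_{h_N}(Ny)$. By Lemma \ref{soft} and \eqref{gall}, $U_N$ is bounded on compact subsets of $(-1,1)^d$. By \eqref{lap} and Lemma \ref{factor},
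\[
\Delta u_{h}=(1+o(1))\,g(s_N)\,u_{h}^2
\]
uniformly on the corresponding sets. The standard difference estimates make $U_N$ locally equicontinuous. Every subsequential limit $U$ solves $\sum_i\partial_i^2U=U^2$, weakly and hence classically. By Lemma \ref{soft} and \eqref{usize}, $U(y)\gtrsim(1-|y|)^{-2}$.

There is only one positive solution that blows up at the boundary. Indeed, if $U'$ is another one and $c<1$, then $c^2U'(c\,\cdot)$ is a solution that is bounded on the cube. It lies below $U$ by the maximum principle. Letting $c\uparrow1$ gives $U'\le U$, and the reverse inequality follows by symmetry. Thus $U_N\to U$.

Apply Lemma \ref{soft} with $N/(1+\epsilon)$ in place of $N$, and let $\epsilon\to0$. This gives
\begin{equation}\label{uasym}
u_N(0)\sim u_{h_N}(0)\sim\frac{U(0)}{2d\,g(s_N)N^2}.
\end{equation}
Theorem \ref{thm4} follows from \eqref{thetau}, Proposition \ref{prop6}, and the positivity of $\lim g$ for $d\ge7$. Since $Z_h\le Z_N$, Lemmas \ref{factor} and \ref{flat}(2) give
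\[
\PP\big(\mathsf H^v_{v'}(N)\big)\sim\tfrac14\,q_\bv(s_N)u_N(0)^2\sim\frac{q_\bv(s_N)}{g(s_N)}\cdot\frac{U(0)^2}{16d^2\,g(s_N)N^4},
\]
where $\bv$ is translated so that $v\in\tB(1)$. By \eqref{gall} and Proposition \ref{prop6}, this proves Theorem \ref{thm1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $\chi\le N/\log^7N$, combine Lemma \ref{factor} with \eqref{qorder}. Otherwise $\log\chi\asymp\log N$, and the claim is that the probability has order $\vartheta(N)^2$. The upper bound follows from the restriction property and \eqref{onearm}.

For the lower bound we use \eqref{FKGlow}. By \eqref{sub}, the spines with $\ell_v^\gamma>C$ carry at most half of $u_h(v)$ if $C$ is large, and similarly at $v'$. For the other spines, FKG gives $\E\,\Xi\ge c\,\PP(\gamma\nlr\gamma')$. Finally, Lemma \ref{conbound} and H\"older's inequality show, as in \eqref{Bsmall}, that
\[
\iint\mu_v(\mathrm d\gamma)\mu_{v'}(\mathrm d\gamma')\,\oW(\gamma)\oW(\gamma')\,\PP(\gamma\lr\gamma')=o(\vartheta(N)^2).\qedhere
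\]
\end{proof}

\section{Two-arm asymptotics for $3\le d\le5$}\label{seclow}

In this section $3\le d\le5$. By \cite{CDone},
\begin{equation}\label{cross}
\PP(B(r)\lr\partial B(R))\asymp(r/R)^{\frac d2-1},\qquad R\ge2r\ge2 .
\end{equation}
Cover a set $T\subset\tB(Cr)$ by small boxes and apply FKG. We find that for $r\ge r(\delta)$, with probability at least $c(\delta)$, the set $T$ is \emph{$\delta r$-isolated}, meaning that $\cC(T)$ stays within distance $\delta r$ of $T$. This event is decreasing and depends only on the loops that come within distance $\delta r$ of $T$.

We first prove that $N^{\frac d2+1}\pi_N$ converges, and then that $Z_N(\bv)/\pi_N$ converges.

\subsection{Asymptotics of $\pi_N$}
By \cite[Theorem 1.1]{CDscale}, for each cube and each $\epsilon>0$, the finite collection of rescaled clusters inside the cube with diameter greater than $\epsilon$ converges in law, with respect to the Hausdorff distance between matched clusters. By \eqref{cross}, the clusters meeting a given compact set are unlikely to leave a large cube. So the portmanteau theorem gives, for disjoint compact sets $T_1,T_2\subset\mathbb R^d$ with open neighborhoods $T_1^+,T_2^+$,
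\begin{equation}\label{SL}
\limsup_{N\to\infty}\PP(NT_1\lr NT_2)\le\liminf_{N\to\infty}\PP(NT_1^+\lr NT_2^+).
\end{equation}

\begin{lemma}\label{onefactor}
There are numbers $\varkappa(r)$ with the following property. As $\Lambda\to\infty$, uniformly in $r\ge2$, in finite sets $K$ of vertices outside $B(\Lambda^4r)$ and in $z\notin B(\Lambda^4r)$,
\[
\PP(B(r)\lr K)\sim\varkappa(r)u_K(0),\qquad u_{B(r)}(z)\sim\varkappa(r)G(0,z).
\]
\end{lemma}

\begin{proof}
Let $n$ be the expected number of clusters that meet both $B(r)$ and $K$. Explore these clusters one by one. By the restriction property, each further one exists with conditional probability at most $\PP(B(r)\lr K)$, which tends to $0$. Hence $n\sim\PP(B(r)\lr K)$. By \eqref{dynkin},
\[
n=\sum_{x\in B(r)}\int\mu_x(\mathrm d\gamma)\,\E\big[W^*(\gamma)W(\gamma)\big],\qquad W^*(\gamma):=\frac{a_x(\gamma)}{|\cC(\gamma)\cap B(r)|},
\]
where $W$ belongs to the target $K$. Cut $\gamma$ at $\tau_s$, $s=\Lambda^2r$, into $\gamma_1\gamma_2$. Put $\varkappa_s:=\sum_{x\in B(r)}\mathbf E_x\E W^*(X[0,\tau_s])$.

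For an upper bound, compute $W^*(\gamma_1)$ with the loops inside $\tB(s)$, and $W(\gamma_2)$ with the other loops. By \eqref{loc}, \eqref{cross} and Lemma \ref{flat}(2) with $t=\Lambda^3r$, we get $n\le(1+o(1))\varkappa_su_K(0)$.

For a lower bound, use FKG and keep only those $\gamma_2$ that avoid $B(\Lambda r)$. By \eqref{sub}, the discarded ones have $\oW$-mass $o(u_K(0))$. For the others, \eqref{loc} gives $\E W^*(\gamma)\ge(1-o(1))\E W^*(\gamma_1)$. Together with Lemma \ref{flat}(1), this yields $n\sim\varkappa_su_K(0)$.

The same argument with $\mu_{xz}$ and $W\equiv1$ gives $u_{B(r)}(z)\sim\varkappa_sG(0,z)$. As $\Lambda$ is arbitrary, $\varkappa(r):=\lim_{z\to\infty}u_{B(r)}(z)/G(0,z)$ exists, and $\varkappa_s\sim\varkappa(r)$.
\end{proof}

\begin{proposition}\label{pilimit}
The sequences $N^{\frac d2-1}u_N(0)$ and $N^{\frac d2+1}\pi_N$ converge to positive finite limits.
\end{proposition}

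\begin{proof}
Below, $o(1)$ refers to $\epsilon\to0$ after $N\to\infty$. For $y\in(-1,1)^d$, Lemma \ref{onefactor} gives
\begin{align}
\PP\big(B(\epsilon N)\lr B_{N\mathbf e_1}(\epsilon N)\big)&=(1+o(1))\,\varkappa(\epsilon N)^2G(0,N\mathbf e_1),\label{bb}\\
\PP\big(B_{Ny}(\epsilon N)\lr\partial B(N)\big)&=(1+o(1))\,\varkappa(\epsilon N)u_N(Ny).\label{bk}
\end{align}
By \eqref{bk}, \eqref{cross} and \eqref{usize}, $\varkappa(r)\asymp r^{\frac d2-1}$. Apply \eqref{SL} to \eqref{bb}, enlarging $\epsilon$ by a factor close to $1$. This shows that the upper and lower limits of $r^{1-\frac d2}\varkappa(r)$ agree.

Now apply \eqref{SL} to \eqref{bk}. For every small $\eta>0$, we obtain
\[
\limsup_NN^{\frac d2-1}u_N(Ny)\le\liminf_NN^{\frac d2-1}u_{(1-\eta)N}(Ny).
\]
Rescale $N$ on the right side and let $\eta\to0$, using Lemma \ref{flat}(2). We find that $N^{\frac d2-1}u_N(Ny)$ converges for every $y$.

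Let $f\ge0$ be smooth, with integral $1$ and support in $(-\eta,\eta)^d$. By summation by parts and dominated convergence, $N^{1-\frac d2}\sum_xf(x/N)\Delta u_N(x)$ converges. By \eqref{sandwich},
\[
\limsup_NN^{\frac d2+1}\pi_N\le\Big(\frac{1+\eta}{1-\eta}\Big)^{\frac d2+1}\liminf_NN^{\frac d2+1}\pi_N .
\]
Let $\eta\to0$. The limits are positive and finite by \eqref{usize} and Corollary \ref{order}.
\end{proof}

\subsection{Separation}
Fix $\bv=(v,v',1,1)$; constants may now depend on it. Add the measures in \eqref{twospine} for the seeds $\bv$ and $\bv_0$, and record the seed by a label $Y=1$ or $Y=0$, respectively. This gives a measure on triples (label, spines, loop soup) with total mass $\mathcal Z_N:=Z_N(\bv)+\pi_N$. Let $\Q_N$ be its normalization. Our goal is to prove that $\Q_N(Y=1)$ converges.

Let $r$ be a power of $2$ with $C\le r\le cN$. Split each spine into three parts: its part $\alpha$ up to $\tau_r$, its part $\beta$ after the last visit to $B(2r)$, and the middle part. Then $\alpha$ is a stopped Brownian motion. The reversal of $\beta$ is a Brownian motion from a vertex $z\in\partial B(N)$, stopped on hitting $B(2r)$. The middle part has a measure $\mu_{xy}$ of mass $\asymp r^{2-d}$. We define two measures.
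\begin{itemize}
\item The inner measure $\cI_r$ is the law of $(\alpha,\alpha',\mathcal L)$, summed over the label. It is weighted by $\Xi(\alpha,\alpha')$, computed with the loops inside $\tB(3r/2)$. It does not depend on $N$.
\item The outer measure $\cO_r$ is $r^{4-2d}$ times the law of $(\beta,\beta',\mathcal L)$, summed over the endpoints $z,z'$. It is weighted by $W(\beta)W(\beta')\one_{\beta\nlr\beta'}$, computed with the loops avoiding $\tB(3r/2)$.
\end{itemize}
We write $|\cI_r|$ and $|\cO_r|$ for their total masses. An \emph{inner event} depends only on $\alpha,\alpha'$ and the loops inside $\tB(r/2)$. An \emph{outer event} depends only on $\beta,\beta'$ and the loops avoiding $\tB(4r)$.

\begin{proposition}\label{sep}
We have $\mathcal Z_N\asymp|\cI_r||\cO_r|$, and the following hold.
\begin{enumerate}
\item For $\Lambda\ge2$, the $\Q_N$-probability that a spine returns to $B(r/\Lambda)$ after $\tau_r$ is $O(1/\Lambda)$.
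\item For each $\epsilon>0$ there are $c(\epsilon),r(\epsilon)>0$ with the following property. Let $r(\epsilon)\le r\le c(N\wedge N')$, let $\mathsf A$ be inner with $\Q_N(\mathsf A)\ge\epsilon$, and let $\mathsf A'$ be outer with $\Q_{N'}(\mathsf A')\ge\epsilon$. Then $\Q_{N'}(\mathsf A\cap\mathsf A')\ge c(\epsilon)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: gluing.} Let $\mathsf A$ be inner and $\mathsf A'$ outer. Let $\mathsf M$ be an event for the middle parts, of probability at most $\delta$ whatever their endpoints. By monotonicity, and because the two weights use disjoint sets of loops,
\begin{equation}\label{glueup}
\mathcal Z_N\Q_N(\mathsf A\cap\mathsf A'\cap\mathsf M)\lesssim\delta\,\cI_r(\mathsf A)\cO_r(\mathsf A').
\end{equation}

Let $\mathsf G_\delta$ be the event that the endpoint on $\partial B(r)$ of each of $\alpha,\alpha'$ is at distance at least $\delta r$ from the other path. We use the same name for the analogous event for $\beta,\beta'$ and their endpoints on $\partial B(2r)$. We claim that for $r\ge r(\delta)$,
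\begin{equation}\label{gluelow}
\mathcal Z_N\Q_N(\mathsf A\cap\mathsf A')\ge c(\delta)\,\cI_r(\mathsf A\cap\mathsf G_\delta)\,\cO_r(\mathsf A'\cap\mathsf G_\delta).
\end{equation}
To see this, join $\alpha$ to $\beta$ and $\alpha'$ to $\beta'$ by tubes of width $c\delta r$ around polygonal lines with boundedly many segments. Let the lines be radial near their ends. Since $d\ge3$, each tube can be kept at distance $c\delta r$ from the other tube and from both parts of the other spine. The middle parts stay in the tubes with probability at least $c(\delta)$.

If the tubes and $\partial B(3r/2)$ are $c'\delta r$-isolated, then $\Xi W W$ equals the product of the inner and outer weights. This isolation event has probability at least $c(\delta)$. It is independent of the loops inside $\tB(r/2)$ and of the loops avoiding $\tB(4r)$. Condition on those loops and apply FKG to the rest. This proves \eqref{gluelow}.

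The same construction, with tubes leading to two far-apart points, gives an absolute constant $\delta_0>0$ such that
\begin{equation}\label{extend}
\cI_{2r}(\mathsf G_{\delta_0})\ge c(\delta)\cI_r(\mathsf G_\delta),\qquad\cO_{r/2}(\mathsf G_{\delta_0})\ge c(\delta)\cO_r(\mathsf G_\delta).
\end{equation}

\textbf{Step 2: the ends are usually separated.} The inner weight at scale $r$ is at most the one at scale $r/2$. A Brownian motion from $\partial B(r/2)$ comes within distance $\delta r$ of a given point of $\partial B(r)$ with probability $O(\delta)$. The same reasoning applies to the reversed outer parts. Therefore
\begin{equation}\label{bad}
\cI_r(\mathsf G_\delta^c)\le C\delta|\cI_{r/2}|,\qquad\cO_r(\mathsf G_\delta^c)\le C\delta|\cO_{2r}|.
\end{equation}
By \eqref{extend} and \eqref{bad},
\[
|\cI_r|\le c(\delta)^{-1}\cI_{2r}(\mathsf G_{\delta_0})+C\delta|\cI_{r/2}|,\qquad\cI_{2^{-i}r}(\mathsf G_{\delta_0})\le c(\delta_0)^{-i}\cI_r(\mathsf G_{\delta_0}).
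\]
Choose $\delta$ with $C\delta<c(\delta_0)/2$ and iterate down to a fixed scale $r_0$. There $\cI_{r_0}(\mathsf G_{\delta_0})>0$, as the paths can follow disjoint corridors. Summing a geometric series gives $|\cI_r|\lesssim|\cI_{2r}|$.

The same iteration, run outward, gives $|\cO_r|\lesssim|\cO_{r/2}|$, provided that $|\cO_\rho|\lesssim\cO_\rho(\mathsf G_{\delta_0})$ at some scale $\rho\asymp N$. By \eqref{bad} and \eqref{extend}, this holds if $|\cO_\rho|\asymp N^{2-d}$ for $\rho$ comparable to a small multiple of $N$. The lower bound on $|\cO_\rho|$ follows from \eqref{CD} and from \eqref{glueup} for a seed with $\chi\asymp\rho$.

For the upper bound, put $D=\tB(2\rho)$. Discard the loops meeting $D$, and discard the part of each reversed $\beta$ after its last visit to a vertex outside $D$. By \eqref{twospine}, the restriction property and \eqref{sub},
\[
|\cO_\rho|\le\rho^{4-2d}\Big(\sum_{y}u_N^D(y)\Big)^2\lesssim\rho^{4-2d}\Big(\vartheta(N)\sum_y\mathbf P_y(\tau_{4\rho}<\tau_D)\Big)^2\lesssim N^{2-d},
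\]
where $y$ ranges over the vertices outside $D$ that have a neighbor in $D$.

\textbf{Step 3: conclusion.} By Step 2, the event $\mathsf G_\delta^c$ has probability $O(\delta)$ under $\cI_r/|\cI_r|$ and under $\cO_r/|\cO_r|$. So \eqref{glueup} and \eqref{gluelow} give $\mathcal Z_N\asymp|\cI_r||\cO_r|$. A return as in (1) must take place in a middle part, so (1) follows from \eqref{glueup}. In (2), \eqref{glueup} shows that $\mathsf A$ and $\mathsf A'$ have probability at least $c\epsilon$ under the normalized inner and outer measures. Now apply \eqref{gluelow} with $\delta=c'\epsilon$.
\end{proof}

The same proof applies to each of the two seeds separately. Taking $r$ fixed, it shows that $Z_N(\bv)\asymp\pi_N$.

\subsection{Ratio limit}
\begin{proposition}\label{ratio}
The ratio $Z_N(\bv)/\pi_N$ converges to a positive finite limit.
\end{proposition}

\begin{proof}
It remains to show that $p_N:=\Q_N(Y=1)$ is a Cauchy sequence. Let $\cG_s$ be generated by the spines after $\tau_s$ and by the loops not contained in $\tB(s)$. These $\sigma$-fields decrease in $s$, so $M_s:=\Q_N(Y=1\mid\cG_s)$ is a reverse martingale with mean $p_N$.

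Let $\Lambda$ be a large power of $2$. Let $\mathsf E_s\in\cG_s$ be the event that $B(s)\nlr\partial B(\Lambda s)$ and that no spine returns to $B(\Lambda s)$ after $\tau_{\Lambda^2s}$. The density of $\Q_N$ is decreasing in the loop soup. So FKG, \eqref{cross} and Proposition \ref{sep}(1) give $\Q_N(\mathsf E_s^c)\lesssim\Lambda^{-1/2}$.

The spines are connected if and only if a single cluster meets both. On $\mathsf E_s$, the density $\Xi WW$ therefore splits into two factors. The first consists of the weights $a$ and of the condition that no cluster touching $\tB(s)$ meets both spines. It depends only on the label, the spines up to $\tau_{\Lambda^2s}$ and the loops inside $\tB(\Lambda s)$. The second consists of the weights $W$ and of the same condition for all other clusters. It is $\cG_s$-measurable, so it cancels in Bayes' formula. Hence $M_s=f_s$ on $\mathsf E_s$. Here $f_s$ is a function of the spines up to $\tau_{\Lambda^2s}$ and of the loops inside $\tB(\Lambda s)$, and it does not depend on $N$.

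Fix $\epsilon\in(0,\frac12)$, an integer $k$, and scales $s_j:=(8\Lambda^4)^js_0$ for $0\le j\le k$, where $s_0\ge r(\epsilon)$ is a power of $2$. Let $N,N'$ be much larger than $s_k$. Martingale increments are orthogonal. So for some $j<k$, the increment $M_{s_j}-M_{s_{j+1}}$ has second moment at most $1/k$ for both $N$ and $N'$.

Put $r:=2\Lambda^2s_j$, so that $s_{j+1}=4\Lambda^2r$. At scale $r$, the function $f:=f_{s_j}$ is inner. On $\mathsf E_{4r}$, the data generating $\cG_{s_{j+1}}$ are determined by the outer data. So on this event $M_{s_{j+1}}$, taken under $\Q_{N'}$, agrees with an outer function $f'$ with values in $[0,1]$. Consequently,
\[
\Q_{N'}(|f-f'|>\epsilon)\le\eta:=\frac1{k\epsilon^2}+C\Lambda^{-1/2}.
\]
Choose $k$ and $\Lambda$ so large that $\eta<c(\epsilon)\wedge\epsilon$, with $c(\epsilon)$ from Proposition \ref{sep}(2).

Let $a$ be a median of $f$ under $\Q_N$. If $\Q_{N'}(f'>a+\epsilon)\ge\epsilon$, then Proposition \ref{sep}(2) gives $\Q_{N'}(f\le a,\ f'>a+\epsilon)\ge c(\epsilon)>\eta$, a contradiction. In the same way, $\Q_{N'}(f'<a-\epsilon)<\epsilon$. Hence $|p_{N'}-a|\le4\epsilon$. The same argument with $N$ in place of $N'$ gives $|p_N-a|\le4\epsilon$. Therefore $|p_N-p_{N'}|\le8\epsilon$.
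\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm4} for $d\le5$]
Since $\PP(\mathsf H^v_{v'}(N))=\frac14Z_N(\bv)$, Theorem \ref{thm1} follows from Propositions \ref{pilimit} and \ref{ratio}. Theorem \ref{thm4} follows from Proposition \ref{pilimit} and \eqref{thetau}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFS} D. Brydges, J. Fr\"ohlich and T. Spencer. The random walk representation of classical spin systems and correlation inequalities. \emph{Comm. Math. Phys.} 83:123--150, 1982.

\bibitem{CDhigh} Z. Cai and J. Ding. One-arm exponent of critical level-set for metric graph Gaussian free field in high dimensions. \emph{Probab. Theory Related Fields}, 2025.

\bibitem{CDone} Z. Cai and J. Ding. One-arm probabilities for metric graph Gaussian free fields below and at the critical dimension. arXiv:2406.02397, 2024.

\bibitem{CDtwo} Z. Cai and J. Ding. Heterochromatic two-arm probabilities for metric graph Gaussian free fields. arXiv:2510.20492, 2025.

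\bibitem{CDscale} Z. Cai and J. Ding. Scaling limit of critical loop soup clusters in three, four, and five dimensions. arXiv:2609.08702, 2026.

\bibitem{Camia} F. Camia. Conformal covariance of connection probabilities and fields in 2D critical percolation. \emph{Comm. Pure Appl. Math.} 77, 2024.

\bibitem{DW} J. Ding and M. Wirth. Percolation for level-sets of Gaussian free fields on metric graphs. \emph{Ann. Probab.} 48:1411--1435, 2020.

\bibitem{DPR} A. Drewitz, A. Pr\'evost and P.-F. Rodriguez. Critical one-arm probability for the metric Gaussian free field in low dimensions. \emph{Probab. Theory Related Fields}, 2025.

\bibitem{Dynkin} E. B. Dynkin. Gaussian and non-Gaussian random fields associated with Markov processes. \emph{J. Funct. Anal.} 55:344--376, 1984.

\bibitem{Gao} Y. Gao. Critical one-arm probabilities for metric-graph loop soups in dimensions $d\ge3$. arXiv:2611.06298, 2026.

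\bibitem{GPS} C. Garban, G. Pete and O. Schramm. Pivotal, cluster, and interface measures for critical planar percolation. \emph{J. Amer. Math. Soc.} 26:939--1024, 2013.

\bibitem{Kesten86} H. Kesten. The incipient infinite cluster in two-dimensional percolation. \emph{Probab. Theory Related Fields} 73:369--394, 1986.

\bibitem{Kesten87} H. Kesten. Scaling relations for 2D-percolation. \emph{Comm. Math. Phys.} 109:109--156, 1987.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson process}. Cambridge University Press, 2018.

\bibitem{Lawler} G. F. Lawler. \emph{Intersections of random walks}. Birkh\"auser, 1991.

\bibitem{LL} G. F. Lawler and V. Limic. \emph{Random walk: a modern introduction}. Cambridge University Press, 2010.

\bibitem{LeGall} J.-F. Le Gall. \emph{Spatial branching processes, random snakes and partial differential equations}. Birkh\"auser, 1999.

\bibitem{Lupu} T. Lupu. From loop clusters and random interlacements to the free field. \emph{Ann. Probab.} 44:2117--2146, 2016.

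\bibitem{RSZ} P.-F. Rodriguez, J. Shi and W. Zhang. On the one-arm probability for the metric graph Gaussian free field in high dimensions. arXiv:2611.05357, 2026.

\bibitem{Werner} W. Werner. A switching identity for cable-graph loop soups and Gaussian free fields. arXiv:2502.06754, 2025.

\end{thebibliography}

\end{document}
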